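\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NTsix}{\mathcal{NT}^{\mathrm{six}}}
\newcommand{\KKcat}{\mathfrak{KK}}
\newcommand{\opp}{\mathrm{op}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\FK}{FK}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Prim}{Prim}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Six-term sequences and filtrated K-theory]{Six-term sequences do not generate filtrated K-theory}
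\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The filtrated K-theory of a C*-algebra over a finite space consists of the K-groups of its subquotients and all natural transformations between them. It has been an open question whether these transformations are generated by the maps in six-term exact sequences. We show that they are not, even rationally. The counterexample is a space with twelve points.

\medskip\noindent
The difference matters for classification. We construct a Kirchberg algebra over a finite space which has the same six-term sequences as its opposite, but different filtrated K-theory.

\medskip\noindent
On the positive side, we prove that the six-term maps do generate over every unique path space.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A C*-algebra $A$ over a finite $T_0$-space $X$ has a subquotient $A(Y)$ for each locally closed subset $Y \subseteq X$. If $U$ is open in $Y$ with complement $C$, then there is a six-term exact sequence
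\begin{equation}\label{equ:six}
  K_*\big(A(U)\big) \xrightarrow{\;i\;} K_*\big(A(Y)\big) \xrightarrow{\;r\;} K_*\big(A(C)\big) \xrightarrow{\;\delta\;} K_{*+1}\big(A(U)\big).
\end{equation}
There are two standard ways of assembling these groups into an invariant.

The first retains the groups and the maps \eqref{equ:six}. This is the concrete filtered K-theory of Arklint, Bentmann, and Katsura \cite{ABK}. Restorff used a part of it to classify Cuntz--Krieger algebras with finitely many ideals \cite{Restorff}.

The second is the filtrated K-theory $\FK(A)$ of Meyer and Nest \cite{MN2}. It retains the groups and the action of the category $\NT$ of \emph{all} natural transformations $K_*(A(Y)) \to K_*(A(Z))$. Their universal coefficient theorems are formulated for this invariant.

Let $\NTsix \subseteq \NT$ be the subcategory of $\BZ$-linear combinations of composites of the maps $i$, $r$, and $\delta$. The equality $\NTsix = \NT$ is known for totally ordered spaces \cite{MN2}, for accordion spaces \cite{BK}, and for a number of small spaces \cite{Bentmann}, \cite{BK}, \cite{MN2}. Whether it holds for every finite space was left open; see \cite{Bentmann} and \cite{BK}.

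We will answer this question in the negative.

\begin{ThmIntro}\label{thm:A}
There is a connected $T_0$-space $X$ with twelve points for which the groups of odd transformations from $K_*(A)$ to itself are
\[
  \NT_1(X,X) \cong \BZ \quad\text{and}\quad \NTsix_1(X,X) = 0.
\]
In particular, the six-term maps do not generate $\NT$, even after tensoring with $\BQ$. \hfill$\Box$
\end{ThmIntro}

An additional operation need not distinguish additional algebras, since it might be determined by the six-term maps without being generated by them. The next theorem shows that the two invariants do differ in strength.

\begin{ThmIntro}\label{thm:B}
Let $X$ be the face poset of any triangulation of the double suspension of $\BC P^2$. There is a stable Kirchberg $X$-algebra $A$ in the bootstrap class with the following properties:
\begin{enumerate}
\item There are isomorphisms $K_*(A(Y)) \cong K_*(A^{\opp}(Y))$, one for each locally closed $Y \subseteq X$, which commute with all the maps $i$, $r$, and $\delta$.
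\item The $\NT$-modules $\FK(A)$ and $\FK(A^{\opp})$ are not isomorphic. \hfill$\Box$
\end{enumerate}
\end{ThmIntro}

Finally, $X$ is a unique path space in the sense of \cite{ABK} if each interval $[x,y]$ of its specialisation order is totally ordered.

\begin{ThmIntro}\label{thm:C}
If $X$ is a unique path space, then $\NTsix = \NT$. \hfill$\Box$
\end{ThmIntro}

Theorem \ref{thm:C} covers the following spaces, among others:
\begin{itemize}
\item Spaces whose Hasse diagram is a tree. These include the accordion spaces.
\item Spaces with no chain of three points.
\item Spaces in which every interval has at most three points.
\end{itemize}
In the space of Theorem \ref{thm:A}, chains have at most three points and intervals have at most four. Theorem \ref{thm:C} shows that neither number can be lowered.

All three proofs start from the representability theorem of Meyer and Nest \cite[thm.\ 2.5]{MN2}, which identifies $\NT$ with the topological K-theory of parts of the order complex of $X$. For Theorem \ref{thm:A}, we bound the winding number that a composite of six-term maps can produce along a short loop. For Theorem \ref{thm:B}, we use the classical fact that complex conjugation acts non-trivially on the K-theory of $\BC P^2$ modulo $2$, whereas it changes the six-term maps only by a sign. Topological invariants have been used before to separate C*-algebras from their opposites, notably by Phillips \cite{Phillips}.

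Section \ref{sec:preliminary} recalls the representability theorem and computes the six-term maps for algebras of functions on graphs. Sections \ref{sec:triangle}, \ref{sec:conjugate}, and \ref{sec:unique} treat winding numbers, conjugation, and unique path spaces. Section \ref{sec:proofs} deduces the three theorems.

\subsection{Example: The space with twelve points}\label{subsec:twelve}

The faces of the octahedron correspond to the non-zero sign vectors in $\{+,-,0\}^3$. Each closed face is disjoint from its antipode. Dividing by the antipodal map therefore gives a regular cell structure on the real projective plane with three vertices, six edges, and four triangles. Its face poset is a well known finite model of the projective plane; see \cite{Barmak}.

Remove the open triangle $\pm(+,+,+)$. What remains is a M\"obius band $T$ with $3+6+3 = 12$ cells. Its boundary $\Gamma$ is a circle with three vertices and three edges.

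The space of Theorem \ref{thm:A} is the face poset of $T$. Its points are the sign vectors other than $(0,0,0)$ and $\pm(+,+,+)$, taken up to a global sign, and one descends in the order by replacing entries with $0$.

We will need only two facts about this space. The circle $\Gamma$ has three edges, and the restriction map
\begin{equation}\label{equ:two}
  \BZ \cong K^1(T) \longrightarrow K^1(\Gamma) \cong \BZ
\end{equation}
is multiplication by $\pm 2$. The latter holds because $T$ deformation retracts to its core circle, around which $\Gamma$ winds twice.

\subsection{Notation}\label{subsec:notation}

\begin{itemize}
\setlength\itemsep{4pt}

\item $X$ is a finite $T_0$-space, ordered by setting $x \leqslant y$ if $x$ is in the closure of $\{y\}$. The open, closed, and locally closed subsets are the upward closed, downward closed, and convex subsets. We write $x \lessdot y$ if $y$ covers $x$.

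\item All C*-algebras are separable. A C*-algebra over $X$ is a C*-algebra $A$ with a continuous map $\Prim A \to X$. It is a Kirchberg $X$-algebra if it is nuclear and $\mathcal{O}_\infty$-absorbing and this map is a homeomorphism.

\item $\KKcat(X)$ is the Kasparov category over $X$, with bootstrap class $\mathcal{B}(X)$. We use three facts from \cite[secs.\ 3--5]{MN1}. First, $\KKcat(X)$ is triangulated and $\mathcal{B}(X)$ is a triangulated subcategory. Secondly, the functor from C*-algebras over $X$ to $\KKcat(X)$ is the universal split exact, C*-stable functor. Thirdly, each object of $\mathcal{B}(X)$ is isomorphic in $\KKcat(X)$ to a stable Kirchberg $X$-algebra.

\item For locally closed $Y$ and $Z$, the $\BZ/2$-graded group $\NT_*(Y,Z)$ consists of the natural transformations $K_*(A(Y)) \to K_*(A(Z))$ of functors on $\KKcat(X)$. We allow disconnected subsets. This makes no difference to our results, since the decomposition into connected components is given by maps $i$ and $r$.

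\item On $K_0$, the map $\delta$ is the exponential map $[p] \mapsto [\exp(2\pi \mathrm{i}\tilde{p})]$, where $\tilde{p}$ is a self-adjoint lift of $p$. On $K_1$, it is the index map. Other sign conventions give the same results.

\item $\Ch(X)$ is the geometric realisation of the order complex of $X$. If $t$ is in the open simplex $x_0 < \cdots < x_n$, then $m(t) = x_0$ and $M(t) = x_n$. We set
\[
  S(Y,Z) = m^{-1}(Y) \cap M^{-1}(Z).
\]

\item $R_Y$ is $C_0(m^{-1}(Y))$, viewed as a C*-algebra over $X$ by means of $M$. It belongs to $\mathcal{B}(X)$ and satisfies $R_Y(Z) = C_0(S(Y,Z))$. The space $S(Y,Y) = \Ch(Y)$ is compact, so there is a unit class $1 \in K_0(R_Y(Y))$.

\item If $X$ is the face poset of a finite regular cell complex $T$, then $\Ch(X)$ is the barycentric subdivision of $T$. Hence $R_X = C(T)$, and $M$ sends a point to the open cell containing it.

\end{itemize}

\section{Preliminary results}\label{sec:preliminary}

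This section contains two tools. One reduces questions about $\NT$ to commutative algebras, and the other computes with such algebras in dimension one.

The following is \cite[thm.\ 2.5]{MN2}, with the representing objects constructed in its proof.

\begin{Proposition}[Meyer and Nest]\label{pro:MN}
Let $Y \subseteq X$ be locally closed. For each C*-algebra $A$ over $X$, the map $f \mapsto f_*(1)$ is an isomorphism
\[
  \KK_*(X;R_Y,A) \longrightarrow K_*\big(A(Y)\big).
\]
Hence, by Yoneda's Lemma, $\eta \mapsto \eta(1)$ is an isomorphism
\[
  \NT_*(Y,Z) \longrightarrow K^*\big(S(Y,Z)\big).
\]
\end{Proposition}

\begin{Definition}
For $a \in K^0(\Ch(X))$, let $\eta_a \in \NT_0(X,X)$ be the transformation with $\eta_a(1) = a$.
\end{Definition}

\begin{Lemma}\label{lem:multiplication}
For each $a \in K^0(\Ch(X))$, there is a class $\mu_a \in \KK_0(X;R_X,R_X)$ which acts on $K_0(R_X) = K^0(\Ch(X))$ as multiplication by $a$. The transformation $\eta_a$ also acts on this group as multiplication by $a$.
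\end{Lemma}

\begin{proof}
The sections of a vector bundle $E$ on $\Ch(X)$ form a Kasparov bimodule over $X$, which acts as multiplication by $[E]$. Taking differences gives $\mu_a$. For $b \in K^0(\Ch(X))$, naturality gives
\[
  \eta_a(b) = \eta_a\big((\mu_b)_*1\big) = (\mu_b)_*\eta_a(1) = ab. \qedhere
\]
\end{proof}

\begin{Setup}\label{set:graph}
Let $G$ be a finite graph with oriented edges, and let $L \subseteq G$ be a locally closed union of vertices and open edges. Let $\pi : L \to X$ be a continuous map which is constant on each open edge. Then $D = C_0(L)$ is a C*-algebra over $X$. For locally closed $W \subseteq X$ we have $D(W) = C_0(L_W)$, where $L_W = \pi^{-1}(W)$.

Let $C^0(W)$ and $C^1(W)$ be the groups of integer valued functions on the vertices and on the edges in $L_W$. We always extend $f \in C^0(W)$ by zero to the other vertices of $G$. For an edge $e$ of $G$ from $p$ to $q$, set
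\[
  df(e) = f(q) - f(p).
\]
Define $d_W : C^0(W) \to C^1(W)$ by restricting $df$ to the edges in $L_W$.
\end{Setup}

\begin{Lemma}\label{lem:graph}
In Setup \ref{set:graph} there are isomorphisms
\[
  K_0\big(D(W)\big) \cong \Ker d_W, \qquad K_1\big(D(W)\big) \cong \Coker d_W.
\]
If $U$ is open in $W$ with complement $C$, then the six-term maps are as follows:
\begin{enumerate}
\item $i$ is induced by extension by zero, and $r$ is induced by restriction.
\item $\delta$ sends $f \in \Ker d_C$ to the class of the restriction of $df$ to the edges in $L_U$.
\item $\delta$ is zero on $K_1(D(C))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vertices in $L_W$ form a closed subset whose complement is a disjoint union of open intervals. The associated six-term sequence is
\[
  0 \to K_0\big(D(W)\big) \to C^0(W) \to C^1(W) \to K_1\big(D(W)\big) \to 0.
\]
To compute the middle map, extend $f \in C^0(W)$ to the real function $F$ on $G$ which is affine on each edge. It restricts to an element of $C_0(L_W)$. The function $\exp(2\pi\mathrm{i}F)$ equals $1$ at each vertex and has winding number $df(e)$ along $e$. So the middle map is $d_W$. This gives the isomorphisms, and part (1) follows by naturality.

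For part (2), let $f \in \Ker d_C$ and form $F$ as above. Its restriction to $L_C$ is the compactly supported, locally constant, integer valued function representing $f$. Its restriction to $L_W$ is a self-adjoint lift of this function. Hence $\delta(f)$ is the class of $\exp(2\pi\mathrm{i}F)$ on $L_U$, whose winding numbers are the values of $df$.

Part (3) follows from exactness, because $i$ is injective on $K_0$ by part (1).
\end{proof}

\section{Winding numbers on a triangle}\label{sec:triangle}

This section shows that a composite of six-term maps cannot wind more than once around a triangle.

\begin{Lemma}\label{lem:triangle}
In Setup \ref{set:graph}, let $L = G$ be a circle with three vertices and three edges. Let $w \in \NT_1(X,X)$ be a composite of maps $i$, $r$, and $\delta$. Then $w$ sends $1 \in K_0(D)$ to $0$, $1$, or $-1$ in $K_1(D) \cong \BZ$.
\end{Lemma}

\begin{proof}
Orient the edges cyclically. For locally closed $W \subseteq X$, define two subsets:
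\begin{itemize}
\item $P_0(W) \subseteq \Ker d_W$ consists of the functions with values in $\{0,1\}$.
\item $P_1(W) \subseteq \Coker d_W$ consists of the classes of the functions $1_E \cdot dg$. Here $E$ is a set of edges in $L_W$ with indicator function $1_E$, and $g$ is a function from the three vertices of $G$ to $\{0,1\}$.
\end{itemize}
Each of these subsets contains zero, and the six-term maps preserve them. Indeed, $i$ and $r$ preserve both families by Lemma \ref{lem:graph}(1). The map $\delta$ sends $P_0(C)$ into $P_1(U)$ by Lemma \ref{lem:graph}(2), and it sends $P_1(C)$ to zero by Lemma \ref{lem:graph}(3).

The unit class lies in $P_0(X)$, so $w(1)$ lies in $P_1(X)$. The isomorphism $\Coker d_X \cong \BZ$ is summation over the three edges. Hence
\[
  w(1) = \sum_{e \in E} dg(e)
\]
for some $E$ and $g$. If $g$ is constant, then $dg = 0$. Otherwise the three values of $dg$ are $1$, $-1$, and $0$ in some order. In both cases the sum lies in $\{0,1,-1\}$.
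\end{proof}

\section{Conjugate algebras}\label{sec:conjugate}

This section compares the effects of complex conjugation on $\NTsix$ and on $\NT$, and constructs an algebra which detects the difference.

\begin{Definition}
The conjugate $\overline{A}$ of a C*-algebra $A$ is the same normed $*$-ring, with $\lambda \in \BC$ acting as $\overline{\lambda}$. It has the same closed ideals as $A$. So if $A$ is a C*-algebra over $X$, then so is $\overline{A}$, and $\overline{A}(Y) = \overline{A(Y)}$. The map $a \mapsto a^*$ is an isomorphism $\overline{A} \to A^{\opp}$ over $X$.

The algebras $A(Y)$ and $\overline{A}(Y)$ have the same projections, unitaries, and homotopies. We use this to identify
\begin{equation}\label{equ:identify}
  K_*\big(\overline{A}(Y)\big) = K_*\big(A(Y)\big).
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:conjugate}
Let $A$ be a C*-algebra over $X$. The following hold under the identifications \eqref{equ:identify}:
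\begin{enumerate}
\item The maps $i$, the maps $r$, and the index maps of $\overline{A}$ are those of $A$. The exponential maps of $\overline{A}$ are the negatives of those of $A$.
\item Let $a \in K^0(\Ch(X))$, and let $\overline{a}$ be its complex conjugate. Then $\eta_a$ acts on $K_0(\overline{A})$ as $\eta_{\overline{a}}$ acts on $K_0(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): The formulae for $i$, $r$, and the index map involve only the underlying $*$-rings. The element $\exp(2\pi\mathrm{i}\tilde{p})$ formed in $\overline{A}$ is the element $\exp(-2\pi\mathrm{i}\tilde{p})$ formed in $A$, so the exponential map changes sign.

(2): Let $\theta_A$ be the endomorphism of $K_0(A)$ given by the action of $\eta_a$ on $K_0(\overline{A})$. It is natural with respect to $*$-homomorphisms over $X$. Thus $A \mapsto (K_0(A),\theta_A)$ is a split exact, C*-stable functor to abelian groups with an endomorphism. By the universal property of $\KKcat(X)$, the transformation $\theta$ is natural on $\KKcat(X)$.

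By Proposition \ref{pro:MN}, it is now enough to show that $\theta_{R_X}(1) = \overline{a}$. Pointwise conjugation of functions is an isomorphism $c : R_X \to \overline{R_X}$ of C*-algebras over $X$. Under \eqref{equ:identify}, the map $c_*$ on $K_0$ is conjugation of vector bundles. Therefore
\[
  \theta_{R_X}(1) = \eta_a(c_*1) = c_*\eta_a(1) = \overline{a}. \qedhere
\]
\end{proof}

\begin{Setup}\label{set:CP2}
Let $T$ be a triangulation of the double suspension of $\BC P^2$, and let $X$ be its face poset.

We have $K^0(\BC P^2) = \BZ[x]/(x^3)$, where $1+x$ is the class of the Hopf bundle, and $K^1(\BC P^2) = 0$. If $\beta$ is the Bott class, then
\[
  K^0(T) = \BZ \oplus \BZ u \oplus \BZ v, \qquad K^1(T) = 0,
\]
where $u = \beta x$ and $v = \beta x^2$. Since $T$ is a suspension, $u^2 = uv = v^2 = 0$.

Conjugation gives $\overline{\beta} = -\beta$ and $\overline{x} = (1+x)^{-1} - 1 = -x + x^2$, whence
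\begin{equation}\label{equ:ubar}
  \overline{u} = u - v.
\end{equation}
\end{Setup}

\begin{Lemma}\label{lem:algebra}
In Setup \ref{set:CP2}, there is a stable Kirchberg $X$-algebra $A$ in $\mathcal{B}(X)$ with the following properties:
\begin{enumerate}
\item Each group $K_*(A(Y))$ is annihilated by $2$.
\item There is an isomorphism $K_0(A) \cong K^0(T)/(2,u)$ under which $\eta_a$ acts as multiplication by $a$, for each $a \in K^0(T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Complete the morphism $\mu_u$ of Lemma \ref{lem:multiplication} to an exact triangle in $\mathcal{B}(X)$, beginning with
\[
  R_X \xrightarrow{\;\mu_u\;} R_X \xrightarrow{\;g\;} B.
\]
Since $K^1(T) = 0$, the long exact sequence gives
\[
  K_0(B) \cong K^0(T)/(u), \qquad K_1(B) \cong \BZ u \oplus \BZ v.
\]
Under the first isomorphism, $g_*$ is the quotient map.

The Cuntz algebra $\mathcal{O}_3$ satisfies the universal coefficient theorem of \cite{RS}, and it has $K_0(\mathcal{O}_3) = \BZ/2$ and $K_1(\mathcal{O}_3) = 0$. Hence it is a cone of $2 \in \KK_0(\BC,\BC)$, and $\KK_0(\mathcal{O}_3,\mathcal{O}_3) \cong \BZ/2$. Tensoring with $B$ gives an exact triangle beginning with
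\[
  B \xrightarrow{\;2\;} B \xrightarrow{\;h\;} B \otimes \mathcal{O}_3.
\]
In particular, $B \otimes \mathcal{O}_3$ is in $\mathcal{B}(X)$. Its identity morphism is annihilated by $2$, because this is true of $\mathcal{O}_3$. So it satisfies part (1).

As $K_1(B)$ is torsion free, $h_*$ identifies $K_0(B \otimes \mathcal{O}_3)$ with $K_0(B)/2$. Consequently
\[
  (hg)_* : K^0(T) \longrightarrow K_0(B \otimes \mathcal{O}_3)
\]
is surjective with kernel $(2,u)$. This map commutes with each $\eta_a$ by naturality, so Lemma \ref{lem:multiplication} shows that $B \otimes \mathcal{O}_3$ satisfies part (2).

Both properties are invariant under isomorphism in $\KKcat(X)$. We can therefore let $A$ be a stable Kirchberg $X$-algebra isomorphic to $B \otimes \mathcal{O}_3$ in that category; see Section \ref{subsec:notation}.
\end{proof}

\section{Unique path spaces}\label{sec:unique}

This section computes $\NT$ for a unique path space from its Hasse diagram, and expresses the resulting generators by six-term maps.

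\begin{Setup}\label{set:Hasse}
Let $X$ be a unique path space, and let $Y,Z \subseteq X$ be locally closed. Let $G \subseteq \Ch(X)$ be the Hasse diagram, with an edge oriented from $x$ to $y$ for each relation $x \lessdot y$.

Apply Setup \ref{set:graph} to $L = G \cap m^{-1}(Y)$ and $\pi = M|_L$. The vertices in $L_W$ are the points of $Y \cap W$. The edges in $L_W$ are the relations $x \lessdot y$ with $x \in Y$ and $y \in W$. The indicator function $1_Y$ belongs to $\Ker d_Y = K_0(D(Y))$.
\end{Setup}

\begin{Lemma}\label{lem:Hasse}
The map $\eta \mapsto \eta(1_Y)$ is an isomorphism $\NT_*(Y,Z) \to K_*(D(Z))$.
\end{Lemma}

\begin{proof}
Restriction to $G$ is a $*$-homomorphism $R_Y \to D$ over $X$, and it sends the unit class to $1_Y$. By Proposition \ref{pro:MN}, it is enough to show that it induces an isomorphism $K_*(R_Y(Z)) \to K_*(D(Z))$. Equivalently, we must show that $S(Y,Z) \setminus G$ has zero K-theory.

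For $t \in \Ch(X)$, let $\ell(t)$ be the number of points in the interval $[m(t),M(t)]$. The subsets defined by $\ell \leqslant j$ are closed, and $G$ is the subset defined by $\ell \leqslant 2$. Hence $S(Y,Z) \setminus G$ has a finite filtration by closed subsets whose successive differences are topological sums of spaces $S(\{x\},\{y\})$, where $[x,y]$ has $j \geqslant 3$ points.

Such an interval is totally ordered, so it spans a simplex. The space $S(\{x\},\{y\})$ is the part of this simplex where the barycentric coordinates of $x$ and $y$ are positive. It is homeomorphic to $(0,1) \times [0,\infty)^{j-2}$, which has zero K-theory because $j \geqslant 3$. The lemma follows from the six-term sequences of the filtration.
\end{proof}

\begin{Lemma}\label{lem:even}
Each element of $\Ker d_Z$ has the form $\eta(1_Y)$ with $\eta \in \NTsix_0(Y,Z)$.
\end{Lemma}

\begin{proof}
A function $f \in \Ker d_Z$ is a $\BZ$-linear combination of the indicator functions of its level sets $V = f^{-1}(n)$ with $n \neq 0$. Such a set is contained in $Y \cap Z$. Since $d_Zf = 0$, it satisfies
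\[
  x \in V \Leftrightarrow y \in V
  \qquad\text{whenever } x \lessdot y \text{ with } x \in Y \text{ and } y \in Z.
\]
The sets $Y$ and $Z$ are convex, so induction along saturated chains shows that $V$ is downward closed in $Y$ and upward closed in $Z$. That is, $V$ is closed in $Y$ and open in $Z$. Hence there is a composite
\[
  K_0\big(D(Y)\big) \xrightarrow{\;r\;} K_0\big(D(V)\big) \xrightarrow{\;i\;} K_0\big(D(Z)\big),
\]
and it sends $1_Y$ to $1_V$ by Lemma \ref{lem:graph}(1).
\end{proof}

\begin{Lemma}\label{lem:odd}
Each element of $\Coker d_Z$ has the form $\eta(1_Y)$ with $\eta \in \NTsix_1(Y,Z)$.
\end{Lemma}

\begin{proof}
It is enough to consider the class of the indicator function of a single edge $x \lessdot y$ with $x \in Y$ and $y \in Z$. Set
\[
  C = \{\, c \in Y \mid c \leqslant x \,\}, \qquad U = \{\, z \in Z \mid z \geqslant y \,\}.
\]
Then $C$ is closed in $Y$ and $U$ is open in $Z$. Both sets are convex, and no point of $U$ is less than or equal to a point of $C$.

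We claim that $C \cup U$ is convex. The only case to check is $c \leqslant p \leqslant z$ with $c \in C$ and $z \in U$. The interval $[c,z]$ is totally ordered and contains $x \lessdot y$, so $p \leqslant x$ or $p \geqslant y$. In the first case $p \in [c,x] \subseteq C$, and in the second case $p \in [y,z] \subseteq U$.

So $C \cup U$ is locally closed, and $U$ is open in it with complement $C$. Consider the composite
\[
  K_0\big(D(Y)\big) \xrightarrow{\;r\;} K_0\big(D(C)\big) \xrightarrow{\;\delta\;} K_1\big(D(U)\big) \xrightarrow{\;i\;} K_1\big(D(Z)\big).
\]
By Lemma \ref{lem:graph}, it sends $1_Y$ to the class of the restriction of $d1_C$ to the edges in $L_U$. On such an edge $x' \lessdot y'$, the value of $d1_C$ is $-1$ if $x' \in C$, and $0$ otherwise. But $x' \in C$ implies $x' \leqslant x < y \leqslant y'$, which forces $x' = x$ and $y' = y$. The image of $1_Y$ is therefore the negative of the required class.
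\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}}\label{sec:proofs}

This section combines the preceding lemmas.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $T$, $\Gamma$, and $X$ be as in Section \ref{subsec:twelve}. Proposition \ref{pro:MN} gives
\[
  \NT_1(X,X) \cong K^1(T) \cong \BZ.
\]

Apply Setup \ref{set:graph} to $L = G = \Gamma$, where $\pi$ sends a point to the open cell containing it. Restriction is a unital $*$-homomorphism
\[
  \rho : R_X = C(T) \longrightarrow C(\Gamma) = D
\]
over $X$. Let $w \in \NT_1(X,X)$ be a composite of six-term maps, and let $\omega = w(1) \in K^1(T)$. By naturality, $\rho_*\omega$ is the value of $w$ on $1 \in K_0(D)$.

Lemma \ref{lem:triangle} shows that $\rho_*\omega \in \{0,1,-1\}$. On the other hand, $\rho_*$ is the map \eqref{equ:two}, so $\rho_*\omega$ is even. Hence $\rho_*\omega = 0$. The map \eqref{equ:two} is injective, so $\omega = 0$, and then $w = 0$ by Proposition \ref{pro:MN}.

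The group $\NTsix_1(X,X)$ is spanned by such composites, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $A$ be the algebra of Lemma \ref{lem:algebra}. We may replace $A^{\opp}$ by $\overline{A}$.

(1): By Lemma \ref{lem:conjugate}(1), the identifications \eqref{equ:identify} commute with the six-term maps up to sign. The signs have no effect by Lemma \ref{lem:algebra}(1).

(2): By Lemma \ref{lem:algebra}(2), the transformation $\eta_u$ is zero on $K_0(A)$. By Lemma \ref{lem:conjugate}(2) and Equation \eqref{equ:ubar}, its action on $K_0(\overline{A})$ is multiplication by $u-v$ on
\[
  K^0(T)/(2,u) = (\BZ/2) \cdot 1 \oplus (\BZ/2) \cdot v.
\]
This map sends $1$ to $v \neq 0$. An isomorphism of $\NT$-modules would commute with $\eta_u$, so none exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Y,Z \subseteq X$ be locally closed, and use Setup \ref{set:Hasse}. By Lemmas \ref{lem:graph}, \ref{lem:even}, and \ref{lem:odd}, the isomorphism of Lemma \ref{lem:Hasse} maps $\NTsix_*(Y,Z)$ onto $K_*(D(Z))$. Hence $\NTsix_*(Y,Z) = \NT_*(Y,Z)$.
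\end{proof}

\end{document}
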